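\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\df}[1]{\emph{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Exactly when the angel wins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An angel walks on $\Z^{2}$ by horizontal and vertical unit steps.
Before each step a devil distributes a weight $\sigma$ over the board, and
squares of weight at least $1$ are forbidden to her.
G\'acs proved that she can walk forever if $\sigma$ is small enough.
We show that she can if and only if $\sigma\le 1/4$.
We also find the optimal constant in the unweighted form of his theorem:
an angel who flies a distance of $J$ such steps escapes a devil who blackens
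one square per turn if and only if $J\ge 2$.
Conway's angel of power $2$, known by work of Kloster and of M\'ath\'e to
survive one blackened square per turn, turns out to survive two, and this is
optimal as well.
All these thresholds are given by one formula.
We prove that it is an upper bound for every power of the angel, and that it is
not attained for large powers.
\end{abstract}

\maketitle

\section{Introduction}

In the game of Berlekamp, Conway and Guy~\cite{BCG,Conway}, an angel moves
about an infinite chessboard by flights of bounded length.
Between her moves a devil blackens a square, and she may never land on a black
square.
She wins if she can go on forever.
There are two usual ways to bound her flights.
The angel of \df{range} $J$, studied by G\'acs~\cite{Gacs}, moves by vectors
$(x,y)$ with $|x|+|y|\le J$.
Conway's angel of \df{power} $p$ moves by vectors with $\max(|x|,|y|)\le p$.

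\subsection{Weights}

Following~\cite{Gacs}, we measure the strength of the devil by a real number.

\begin{definition}
In the game of \df{rate} $\sigma$, the angel starts at the origin and all
squares start with weight $0$.
In each round the devil adds nonnegative weights, of sum at most $\sigma$, to
any squares he likes.
A square is \df{black} if its weight is at least $1$.
Then the angel must move to a square that is not black, possibly the one she is
on.
She loses if she cannot.
\end{definition}

The main theorem of~\cite{Gacs} says that the angel of range $1$ wins for all
sufficiently small $\sigma$.
Its unweighted form says that an angel of sufficiently large range wins the
original game.
Here are the optimal versions of the two statements.

\begin{theorem}\label{t.range1}
The angel of range $1$ wins if and only if $\sigma\le 1/4$.
\end{theorem}

\begin{theorem}\label{t.range2}
The angel of range $2$ wins if and only if $\sigma\le 1$.
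Against a devil who blackens one square per round, the angel of range $J$ wins
if and only if $J\ge 2$.
\end{theorem}

The same method gives the exact strength of the weakest winning angel in
Conway's family.

\begin{theorem}\label{t.power2}
The angel of power $2$ wins if and only if $\sigma\le 2$.
She escapes a devil who blackens two squares per round, but not one who
blackens three.
\end{theorem}

These values suggest the general thresholds $J^{2}/4$ and $p^{2}/2$.
This guess has the right order of magnitude, but it is false.

\begin{theorem}\label{t.all}
Let $\sigma_{1}(J)$ and $\sigma_{\infty}(p)$ be the suprema of the rates at
which the angels of range $J$ and of power $p$ win.
Then
\[
  \sigma_{1}(J)\le J^{2}/4,\qquad \sigma_{\infty}(p)\le p^{2}/2
\]
for all positive integers $J,p$, with equality for $J,p\le 2$.
There is a constant $\gamma$ with $2/9\le\gamma\le 0.49$ such that
$\sigma_{1}(J)\sim\gamma J^{2}/2$ and $\sigma_{\infty}(p)\sim\gamma p^{2}$ as
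$J,p\to\infty$.
\end{theorem}

\subsection{Earlier work}

The angel problem was solved independently by Bowditch~\cite{Bowditch} (power
$4$), G\'acs~\cite{Gacs}, Kloster~\cite{Kloster} and M\'ath\'e~\cite{Mathe}
(both power $2$).
W\"astlund~\cite{Wastlund} showed that power $2$ along one axis and power $1$
along the other suffice, which gives range $3$.
The angel of Theorem~\ref{t.range2} has $12$ moves, against $14$ for
W\"astlund's and $24$ for the angel of power $2$.
On the devil's side, Berlekamp trapped the chess king (see~\cite{Conway}), and
Kutz and P\'or~\cite{Kutz,KutzPor} trapped every king whose speed is less than
two steps per blackened square.

The arguments of Kloster and M\'ath\'e essentially concern a king of speed two.
So the value $\sigma_{\infty}(1)=1/2$ is a weighted form of known results, and
Theorem~\ref{t.range1} is proved by adapting their methods.
The lower bounds in Theorems~\ref{t.range2} and~\ref{t.power2} are twice what
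speed alone would give.
They use the angel's ability to fly over black squares.

We borrow three ideas.
Our reduction to surveys is a variant of M\'ath\'e's reduction to a ``nice
devil'', which grew out of an observation of Conway.
Giving up a half-plane and following the resulting wall is the strategy of both
Kloster and M\'ath\'e.
Building a sparse fence out of perpendicular pieces of a denser one is the idea
of Kutz and P\'or.
We prove the versions that we need.

\subsection{Informal idea}

Suppose that the devil has a winning strategy.
We can try out many plays against it, and so explore the board, continuing at
will from any square already reached.
Each square reached gives the devil only $\sigma$ more weight.
So we get a contradiction if we meet more than $\sigma$ black squares per square
reached.

We explore by following the wall that encloses the angel.
A straight wall that stops the angel of power $2$ has thickness $2$, and she
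advances by $2$ along it in a move.
She may have to pass along both of its sides, so she meets $2\cdot 2/2$ black
squares per move.
The difficulty is that a crooked wall can force short moves on her, and we have
nothing to spare.
We forbid the shortest moves, and balance the losses at right turns against the
gains at left turns.

The devil, for his part, need not build a whole wall in advance.
He can leave gaps and fill them as the angel approaches.
Above the threshold, such a fence can be turned into a sparser one on a larger
scale.
Eventually it is so sparse that he can surround the angel with it before she
arrives.
Against a powerful angel he has an additional trick: he can slow her down
cheaply whenever she flies close to the wall.

\section{Concepts}

\subsection{Boards}

\begin{definition}
A \df{board} $\Lambda$ is either the \df{full board} $\Z^{2}$, of density
$\delta=1$, or the \df{even board}
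$L=\{(x,y)\in\Z^{2}: x+y\text{ is even}\}$, of density $\delta=1/2$.
Its elements are called \df{squares}.
From now on, distances are measured in the maximum norm.
The angel of \df{reach} $r$ may move to any square of $\Lambda$ within distance
$r$ that is not black.
\end{definition}

On the full board this is the angel of power $r$.
On the even board it is the angel of range $r$, by the change of coordinates
$(x,y)\mapsto(x+y,x-y)$.
So the thresholds in Theorems~\ref{t.range1}--\ref{t.power2} all have the form
$\delta r^{2}/2$.

\subsection{Surveys}

\begin{definition}
A \df{survey} is a procedure that marks squares as \df{visited}, \df{blocked}
or \df{barred}.
A square gets at most one mark, and keeps it.
At the start, the origin is visited.
The procedure may bar any unmarked squares.
It may also \df{query} an unmarked square within distance $r$ of a visited one;
an adversary then marks the queried square as visited or as blocked.
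We write $V$ and $B$ for the sets of visited and blocked squares.
A square is \df{closed} if it is blocked or barred.
\end{definition}

\subsection{Fences}

\begin{definition}
Fix $\Lambda$, $r$ and $\sigma$.
A set $F\subset\Lambda\cap\{|y|<w\}$ is a \df{fence} of (integer)
\df{half-width} $w$ if the following holds when the squares of $F$ have weight
$1$, all others have weight $0$, and the devil is to move.
If the angel starts anywhere in $y\ge w$, he can keep her in $y>-w$ forever.
If she starts anywhere in $y\le -w$, he can keep her in $y<w$ forever.

The fence has \df{density} $m$ if there is a constant $C$ such that any $n$
consecutive columns contain at most $mn+C$ of its squares.
\end{definition}

\subsection{The main lemmas}

There is one main lemma for each player.

\begin{lemma}[Survey]\label{l.survey}
Let $r\in\{1,2\}$.
On either board there is a survey which, unless it visits infinitely many
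squares, halts with $|B|>(\delta r^{2}/2)\,|V|$.
\end{lemma}

\begin{lemma}[Fence]\label{l.fence}
Suppose that $\sigma>\delta r^{2}/2$, or that $r$ is larger than a suitable
absolute constant and $\sigma>0.49\,\delta r^{2}$.
Then there are fences of arbitrarily small density.
\end{lemma}

The next two sections prove these lemmas.
Section~\ref{s.strategies} derives the theorems from them.

\section{The survey}

Throughout this section $r\in\{1,2\}$, and we assume that only finitely many
squares get visited.
The survey begins by barring all squares with $x<0$.
It bars no others, except in Subsection~\ref{ss.full2}.

\subsection{The contour}

\begin{definition}
The \df{footprint} of a square $z$ is $Q(z)=z+[-r/2,r/2]^{2}$.
The \df{tiles} are the unit cells of the grid with vertex set
$\Z^{2}+(r/2,r/2)$.
A square $z\in\Lambda$ \df{owns} the tiles contained in $Q(z)$.
A tile is \df{open} if it has a visited owner, and \df{solid} if all its owners
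are closed.
To \df{test} a tile is to query its unmarked owners, one at a time, as long as
it is neither open nor solid.
\end{definition}

For $r=1$ a tile is owned by its center, if that is in $\Lambda$; otherwise it
has no owner and is solid.
For $r=2$ a tile is owned by those of its corners that are in $\Lambda$.
An open tile stays open, a solid tile stays solid, and no tile is both.

The survey walks along edges of tiles, always with a solid tile on the left and
an open tile on the right.
The first edge goes north from $(-r/2,-r/2)$.
On reaching the head $v$ of an edge, the survey makes a \df{pass} at $v$:
\begin{enumerate}[1.]
\item Test the tile ahead on the left. If it is open, turn left.
\item Otherwise test the tile ahead on the right. If it is open, go straight.
\item If both are solid, turn right.
\end{enumerate}
The next edge again has a solid tile on its left and an open one on its right.
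The queries are permitted: all owners of the four tiles at $v$ are within
distance $r/2$ of $v$, and one of them is visited.
A pass makes at most one square visited, and we then say that it \df{discovers}
that square.
A right turn discovers nothing.

There are finitely many open tiles, so some edge is repeated.
An edge determines its predecessor.
Indeed, look at the two tiles behind its tail.
After a left turn the left one is open; after a straight pass the left one is
solid and the right one open; after a right turn both are solid.
Hence the first edge to be repeated is the initial one.
We halt after the pass that leads back to it.
The resulting closed walk $\Gamma$ is the \df{contour}.
Let $n=|V|-1$ be the number of discoveries.

We denote the directions by $N,E,S,W$.
An $ES$ turn, for example, arrives heading east and leaves heading south.

\begin{lemma}\label{l.contour}
The contour has the following properties.
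\begin{enumerate}[(a)]
\item\label{i.double}
If a vertex is passed more than once, then it is passed twice, by left turns
arriving from opposite directions, and the second pass discovers nothing.
\item\label{i.simple}
When these turns are slightly rounded, $\Gamma$ becomes a simple closed curve
with its outside on the left.
\item\label{i.turns}
There is one more $ES$ turn than there are $SE$ turns, and the same holds for
the three rotations of this pair.
In particular, right turns outnumber left turns by $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
No edge is used twice, even in opposite directions.
So at a repeated vertex all four edges are used, and the tiles around it are
alternately open and solid.
Both passes are then left turns, and both open tiles are open by the end of the
first pass.
This proves~\eqref{i.double}, and shows that rounding gives a simple curve.
The curve lies in $x\ge -r/2$ and its first edge goes north on the line
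$x=-r/2$.
So it runs clockwise, which gives~\eqref{i.simple}.
The direction of a clockwise simple closed curve makes one net clockwise
revolution, which gives~\eqref{i.turns}.
\end{proof}

\subsection{Reach 1}

Consider first the even board.
Of two tiles with a common side only one has an owner, so there are no straight
passes.
Let $\ell\ge n$ be the number of left turns.
The center $z$ of the tile on the right stays fixed at a right turn, and makes
a diagonal step at a left turn.
This step goes down at $SE$ and $WS$ turns, and up at the two other kinds.
Since $z$ returns to the origin, there are $\ell/2$ turns of the kinds $SE$ and
$WS$.
By Lemma~\ref{l.contour}\eqref{i.turns} there are $\ell/2+2$ turns of the kinds
$ES$ and $SW$.

At an $ES$ turn the square $z+(1,1)$ is closed, and at an $SW$ turn the square
$z+(1,-1)$ is closed.
These squares have $x>0$, so they are blocked.
Each square arises at most once for each of the two kinds.
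Therefore
\[
  |B|\ge \ell/4+1>|V|/4 .
\]

Now consider the full board.
Let $P\ge n$ be the length of $\Gamma$.
Half of its edges point south or east.
Take the passes that arrive heading south, or leave heading east, or are $ES$
turns.
Only the $SE$ turns meet two of these conditions, so by
Lemma~\ref{l.contour}\eqref{i.turns} we have taken $P/2+1$ passes.
The only left turns among them are $SE$ turns, so their vertices are distinct
by Lemma~\ref{l.contour}\eqref{i.double}.
The tile to the northeast of each of these vertices is solid, and its center
has $x\ge 0$.
Therefore
\[
  |B|\ge P/2+1>|V|/2 .
\]

\subsection{Reach 2: general properties}

Now the vertices of $\Gamma$ are points of $\Z^{2}$.
Let $X$ be the set of those that are in $\Lambda$.
Each of them owns a solid tile, so it is closed.
We would like to count them as blocked, but the set $X_{0}$ of those on the
line $x=-1$ is only barred.
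The thickness of the wall on the far side makes up for this.

\begin{lemma}\label{l.far}
There are at least $|X_{0}|$ squares that have $x\ge 0$, own a solid tile, and
are not on $\Gamma$.
\end{lemma}

\begin{proof}
To $(-1,y)\in X_{0}$ assign the set of rows $Y=\{y\}$ on the full board, and
$Y=\{y,y+1\}$ on the even board.
These sets are disjoint, since in the second case $y$ is odd.
Let $v=(a,b)$ be an easternmost vertex of $\Gamma$ with $b\in Y$.
The ray going east from $v$ does not meet $\Gamma$ again, so it leaves $\Gamma$
on the left side.
Hence the pass at $v$ goes straight south, or is an $ES$ or $SW$ turn.
In each case both tiles to the east of $v$ are solid.
The points $(a+1,y')$ with $y'\in Y$ are corners of these tiles.
They are not on $\Gamma$, they have $a+1\ge 0$, and one of them is in
$\Lambda$.
\end{proof}

\begin{definition}
Each edge of the walk gets a \df{guide}, which is a visited owner of the tile
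on its right.
The first guide is the origin.
After a discovery the guide is the discovered square, and after a right turn
the guide is unchanged.
In the other cases choose any visited owner.
\end{definition}

An edge with guide $z$ lies on the boundary of $Q(z)$.
Its head is either a \df{corner} of $Q(z)$ or the \df{midpoint} of a side.
At a midpoint the tile ahead on the right belongs to $Q(z)$, so it is already
open.
Consequently,
\begin{equation}\label{e.corner}
  \text{right turns and straight discoveries happen only at corners.}
\end{equation}

\subsection{Reach 2 on the even board}

The corners of footprints are in $L$.
Let $\ell$ be the number of left turns and $s$ the number of straight
discoveries, so that $n\le\ell+s$.
The $\ell+4$ right turns and the $s$ straight discoveries take place at points
of $X$, by~\eqref{e.corner}.
These points are distinct by Lemma~\ref{l.contour}\eqref{i.double}.
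The squares of $X\setminus X_{0}$ and those given by Lemma~\ref{l.far} are
blocked.
Therefore
\[
  |B|\ge|X|\ge \ell+4+s>|V| .
\]

\subsection{Reach 2 on the full board}\label{ss.full2}

Here the order of the queries matters.
To describe a pass, rotate and translate the plane so that the guide is $(0,0)$
and the edge points east.
Its head is then the midpoint $(0,1)$ or the corner $(1,1)$.
Call $(1,0)$ the \df{front square} of the edge.
Each tile to be tested shares a side with a solid tile, so only two of its
owners are in question.
We treat them in the following order.
\begin{center}
\begin{tabular}{llcc}
head & tile & first & second\\ \hline
midpoint & ahead on the left  & $(1,2)$ & $(1,1)$\\
corner   & ahead on the left  & $(2,2)$ & $(2,1)$\\
corner   & ahead on the right & $(2,0)$ & $(1,0)$
\end{tabular}
\end{center}
We make one change in the tests:
\emph{when the front square is due to be queried, we bar it instead.}
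The tile then becomes solid and the walk turns right, so the barred square is
the next vertex of $\Gamma$.
The change does not affect Lemmas~\ref{l.contour} and~\ref{l.far}.

Call an edge \df{exposed} if its head is a corner and the pass leading to it
discovered nothing.
We claim that
\begin{equation}\label{e.front}
  \text{an unexposed edge whose head is a corner has a closed front square.}
\end{equation}
Indeed, the first edge ends at a midpoint, so such an edge follows a discovery.
After the discovery of $(1,2)$, $(2,2)$ or $(2,0)$, the next head is a
midpoint.
After the discovery of $(1,1)$ or $(2,1)$, the next edge points north, and its
front square is $(1,2)$ or $(2,2)$ respectively.
That square came first in the order, so it is closed.

Say that a pass \df{captures} the front square if this square is closed and the
pass discovers $(2,0)$.
A captured square lies midway between two visited squares.
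So it is outside the barred half-plane, and all four of its tiles are open.
Hence it is not on $\Gamma$, it is blocked rather than barred, and it is not
among the squares of Lemma~\ref{l.far}.
No square is captured twice.
Indeed, a capture happens at the moment when a pair of its opposite neighbors
becomes visited, and the other pair contains the closed square $(1,1)$.

Give each pass a \df{credit} $c$: count $1$ if it is the first pass at its
vertex, add $1$ if it captures a square, and subtract $1$ if it bars a square.
All squares barred by passes are in $X\setminus X_{0}$, and the other squares
of $X\setminus X_{0}$ are blocked.
With Lemma~\ref{l.far} and the captured squares, this gives
\begin{equation}\label{e.credit}
  |B|\ge\sum c .
\end{equation}

For a given pass, let $d=1$ if it discovers a square and $d=0$ otherwise.
Let $t=1,0,-1$ according as it goes left, straight or right.
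Let $e=1$ if the incoming edge is exposed and $e=0$ otherwise, and define $e'$
likewise for the outgoing edge.
We claim that
\begin{equation}\label{e.pass}
  c-2d+t\ge e'-e .
\end{equation}
By Lemma~\ref{l.contour}\eqref{i.double}, every pass other than a left turn
without discovery is the first at its vertex.
Only right turns bar squares.
There are five cases.
\begin{enumerate}[1.]
\item \emph{Left turn without discovery.}
Here $c\ge 0$, so the left side of~\eqref{e.pass} is at least $1$.
\item \emph{Straight pass without discovery.}
Here $c=1$, so the left side is $1$.
\item \emph{Left turn with discovery.}
Here $c=1$, so the left side is $0$. Also $e'=0$.
\item \emph{Straight pass with discovery.}
Here $e'=0$, and the left side is $c-2\ge -1$.
If $e=0$ then the pass captures, by~\eqref{e.corner} and~\eqref{e.front}, and
the left side is $0$.
\item \emph{Right turn.}
The next head is a midpoint, so $e'=0$.
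The left side is $c-1\ge -1$.
If $e=0$ then the front square is already closed, by~\eqref{e.corner}
and~\eqref{e.front}.
So nothing is barred, and the left side is $0$.
\end{enumerate}

Sum~\eqref{e.pass} over all passes.
The walk starts with an unexposed edge, so the right sides have a nonnegative
sum.
We have $\sum d=n$ and $\sum t=-4$.
By~\eqref{e.credit},
\[
  |B|\ge 2n+4>2|V| .
\]
This was the last case of Lemma~\ref{l.survey}.

\section{The fences}

In this section $r$ is any positive integer.
The devil will always act by \df{working on} a list of squares: he raises their
weights to $1$, one after another, as far as his allowance permits.

\subsection{A first fence}

In the next lemma, the case $h=g=0$ suffices for the bound $\delta r^{2}/2$.
Positive $h$ and $g$ serve to slow down an angel who flies close to the wall.

\begin{lemma}\label{l.first}
Let $0\le h<r$ and $0\le g\le r$ be integers, with $h$ even.
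Let $m,\beta>0$ satisfy
\[
  m+\beta=\delta(r-h),\qquad
  \beta g\ge\delta(2r+1)h,\qquad
  \rho:=\beta r+2\delta gh<\sigma .
\]
Then there is a fence of density $m$.
\end{lemma}

\begin{proof}
Call the rows $1\le y\le r-h$ the \df{core}.
Call the $h$ rows just above it the \df{near rows}, and the $h$ rows just below
it the \df{far rows}.
A downward flight over the core must start in a near row and end in a far row.
List the squares of the core column by column, and select an evenly spaced
proportion $m/(m+\beta)$ of them to form $F$.
Then any $k$ consecutive columns contain $mk+O(1)$ squares of $F$ and
$\beta k+O(1)$ other squares of the core.
By symmetry, it suffices to deal with an angel coming from above.

Let $D\ge r$ be an integer, to be chosen below.
The devil keeps a queue.
A core square outside $F$ joins the queue in the first round that begins with
the angel's column within distance $D$ of its own.
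When the angel is in column $a$, the devil does the following.
\begin{enumerate}[(i)]
\item He blackens the squares of the near rows with $r-g<|x-a|\le r$.
\item If she is in a near row, he blackens the squares of the far rows with
$|x-a|\le r$.
\item With the rest of his allowance he works on the queue.
\end{enumerate}
Task (i) costs at most $2\delta gh$, and task (ii) at most
$\delta(2r+1)h\le\beta g\le\beta r$.
So he can always complete both.
By (ii), the angel can never fly over the core.
It remains to keep her from landing in it.

The columns that have been within distance $D$ of her form an interval.
In each round after the first, it grows by at most the horizontal length of her
last flight.
This length is at most $r$.
By (i) it is at most $r-g$ if she is in a near row, and the resulting saving of
$\beta g$ pays for (ii).
So the total work arising in $k$ consecutive rounds, not including the first
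round, is at most $\rho k+C_{1}$, where $C_{1}$ does not depend on $D$.

Let $k_{1}=\lceil C_{1}/(\sigma-\rho)\rceil$ and $D=r(k_{1}+1)$.
The devil spends all of $\sigma$ in each round that ends with a nonempty queue.
The first round puts at most $(2D+1)r$ squares in the queue.
So the queue becomes empty within some number $k_{0}$ of rounds that does not
depend on the angel's play.
Take $w>r(k_{0}+1)$, so that she cannot reach the core by then.

From then on, at most $k_{1}$ consecutive rounds end with a nonempty queue.
So a square that joins in round $t$ is black when she moves in round $t+k_{1}$.
At the beginning of round $t-1$ it was more than $D$ columns away from her.
Her $k_{1}+1$ flights in rounds $t-1,\dots,t+k_{1}-1$ cannot take her there.
\end{proof}

\subsection{Guarding several fences}

Let $F$ be a fence of half-width $w$ and density $m$, with constant $C$.
Put $u=w+r$.

\begin{definition}
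A \df{pen} is an axis-parallel rectangle, or a vertical half-strip open to the
north, whose corners have even coordinates and whose sides have length at least
$2u$.
To each side we assign a \df{copy} of $F$ running along the line of that side.
It is obtained by a vertical translation of $F$, followed by an exchange of the
coordinates if the side is vertical.
These maps preserve $\Lambda$.

The \df{depth} of the angel with respect to a side is her signed distance from
its line, positive toward the inside of the pen.
She is \df{near} the side if this depth is less than $u$.
She is \df{central} if she is near no side.
\end{definition}

\begin{lemma}\label{l.guard}
Suppose that the angel is central, the devil is to move, and all squares within
distance $u$ of the corners of the pen are black.
Then he can keep all her depths greater than $-w$, for as long as the following
condition holds before each of her moves:
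if she is near a side, then all squares of that side's copy within her reach
are black.
\end{lemma}

\begin{proof}
Whenever she comes near a side, her depth is still at least $u-r=w$.
The devil then imagines that the squares of that side's copy have weight $1$
and all others weight $0$.
He starts the strategy of the fence afresh, and adds the weights it prescribes
for as long as she stays near that side.
By the condition, each move she makes is also legal in the imagined game.
So her depth stays greater than $-w$.

He never has to do this for two sides at once.
At the first moment when she is near two sides, both depths lie in $(-w,u)$.
So the sides are adjacent and she has landed within distance $u$ of their
corner, which is impossible.
\end{proof}

We refer to this strategy as \df{guarding} the pen.

\subsection{Scaling up}

\begin{lemma}\label{l.scale}
If there is a fence of density $m$ with $0<m<\sigma/r$, then there is a fence
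of density $m^{*}$ for every $m^{*}>m^{2}r/\sigma$.
\end{lemma}

\begin{proof}
Keep the notation $F,w,C,u$.
For a large even integer $W$ let
\[
  \tau=\bigl\lceil (m(W+2u+1)+C)/\sigma\bigr\rceil ,
\]
and let $H$ be the least even integer with $2H\ge r\tau+u$.
Since $mr<\sigma$, we have $W\ge r\tau+2u$ for large $W$.

For each $i\in\Z$, take the part with $|y|\le H+u$ of the copy of $F$ along
$x=iW$, together with all squares within distance $u$ of $(iW,H)$ or $(iW,-H)$.
Let $F^{*}$ be the union of these sets.
It has period $W$, and the number of its squares per period is at most
\[
  2mH+O(1)=(m^{2}r/\sigma)\,W+O(1),
\]
where the error terms do not depend on $W$.
Fix $W$ so large that this is at most $m^{*}W$.
We show that $F^{*}$ is a fence of some large half-width $w^{*}$.
By symmetry, let the angel come from above.

Call the copy of $F$ along $y=-H$ the \df{floor}.
The devil will blacken it only where he needs it.
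For $i<j$ let $\Pi(i,j)$ be the pen $[iW,jW]\times[-H,\infty)$.
Call it \df{ready} if the angel is central in it, the devil is to move, and the
floor is black in the columns from $iW-u$ to $jW+u$.

\begin{enumerate}[1.]
\item \emph{Getting a first ready pen.}
In each round, the devil works on the floor squares within $3W$ columns of the
angel.
During $k$ rounds this concerns at most $m(rk+6W+1)+C$ squares.
Fix $k$ so that this is less than $\sigma k$.
Then in one of the first $k$ rounds he finishes his current list.
Let $a$ be the angel's column after her reply.
Take the largest $i$ with $iW\le a-u$ and the smallest $j$ with $jW\ge a+u$.
Since $W+2u+r\le 3W$, the required part of the floor is black.
If $w^{*}>rk+H+u$ then she is still high enough to be central, so $\Pi(i,j)$ is
ready.

\item \emph{Getting from one ready pen to the next.}
The devil guards $\Pi(i,j)$.
The condition of Lemma~\ref{l.guard} holds until the angel is near a vertical
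side at a height $y>H$.
Suppose that this happens, say at the right side.
Then her column is within distance $u$ of $jW$.
The devil stops guarding, and uses the next $\tau$ rounds to blacken the floor
in the columns from $jW-u$ to $(j+1)W+u$.
During and after these rounds her position $(x,y)$ satisfies
\[
  |x-jW|\le u+r\tau\le W-u,\qquad y>H-r\tau\ge -H+u .
\]
So $\Pi(i,j+1)$ is ready.
At the left side he obtains $\Pi(i-1,j)$ in the same way.
\end{enumerate}
By repeating the second step, he keeps her in $y>-H-w>-w^{*}$ forever.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.fence}]
It suffices to find one fence of density $m<\sigma/r$.
For then we can fix $\theta$ with $mr/\sigma<\theta<1$, and Lemma~\ref{l.scale}
gives fences of densities $\theta m,\theta^{2}m,\dots$ in turn.

If $\sigma>\delta r^{2}/2$, apply Lemma~\ref{l.first} with $h=g=0$ and
$m=\beta=\delta r/2$.

If $\sigma>0.49\,\delta r^{2}$, take
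\[
  h=2\lceil r/40\rceil,\qquad g=\lfloor r/4\rfloor,\qquad m=0.49\,\delta r .
\]
As $r\to\infty$ we have $\beta\sim 0.46\,\delta r$, and so
\[
  \beta g\sim 0.115\,\delta r^{2},\qquad
  \delta(2r+1)h\sim 0.1\,\delta r^{2},\qquad
  \rho\sim 0.485\,\delta r^{2}.
\]
Hence Lemma~\ref{l.first} applies for all large $r$.
\end{proof}

\section{Strategies}\label{s.strategies}

\subsection{The angel}

\begin{lemma}\label{l.angel}
If $r\in\{1,2\}$ and $\sigma\le\delta r^{2}/2$, then the angel wins.
\end{lemma}

\begin{proof}
Suppose that she has no winning strategy.
The Gale--Stewart theorem~\cite{GaleStewart} says that a game of perfect
information is determined if every win of one of the players is decided after
finitely many moves.
So the devil has a winning strategy $\Phi$.
The finite sequences of legal moves of the angel against $\Phi$ form a finitely
branching tree with no infinite branch.
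By K\"onig's lemma this tree is finite.

We use $\Phi$ to answer the queries of the survey in Lemma~\ref{l.survey}.
To each visited square $z$ we attach a sequence $\pi(z)$ in the tree that ends
at $z$.
The origin gets the sequence with no moves.
Let $\nu_{z}$ be the weight distribution, of total at most $\sigma$, that
$\Phi$ adds in the round following $\pi(z)$.

When a square $q$ is queried, choose a visited square $z$ within distance $r$
of it.
If $q$ is black after the play $\pi(z)$ and the addition of $\nu_{z}$, answer
that $q$ is blocked.
Otherwise answer that $q$ is visited, and let $\pi(q)$ be $\pi(z)$ followed by
the move to $q$.

Different visited squares get different sequences, so $V$ stays finite.
The survey therefore halts with $|B|>\sigma|V|$.
On the other hand, every initial segment of a sequence $\pi(z)$ is itself of
the form $\pi(z')$ with $z'\in V$.
So each $q\in B$ satisfies $\sum_{z\in V}\nu_{z}(q)\ge 1$.
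Summing over $q$ gives $|B|\le\sigma|V|$, a contradiction.
\end{proof}

No sequence $\pi(z)$ repeats a square.
So the same proof shows that the angel wins even if she must move to a new
square in every round.

\subsection{The devil}

\begin{lemma}\label{l.devil}
Under either hypothesis of Lemma~\ref{l.fence}, the devil wins.
If $\sigma$ is an integer, he wins by blackening at most $\sigma$ whole squares
per round.
\end{lemma}

\begin{proof}
Take a fence of density $m<\sigma/(8r)$ and the pen $[-M,M]^{2}$, for a large
even $M$.
Let $R=[-M-u,M+u]^{2}$.
The devil first blackens the squares of the four copies that lie in $R$, and
the squares within distance $u$ of the corners.
This takes at most $8mM/\sigma+O(1)$ rounds.
Since $8mr/\sigma<1$, the angel is still central if $M$ is large.

From then on he guards the pen.
The condition of Lemma~\ref{l.guard} always holds, so she stays in $R$, and so
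do all the squares within her reach.
Weight put outside $R$ or on a square that is already black has no effect on
her moves.
He uses such weight, and any unused allowance, to work on the squares of $R$
instead.
After finitely many rounds all of $R$ is black.

All our strategies consist of working on lists, in real or imagined games that
start with weights $0$ and $1$.
So for integer $\sigma$ no fractional weight ever occurs.
\end{proof}

Lemmas~\ref{l.angel} and~\ref{l.devil} prove Theorems~\ref{t.range1},
\ref{t.range2} and~\ref{t.power2}, and the first assertion of
Theorem~\ref{t.all}.

\subsection{Large reach}

It remains to prove the asymptotic assertion of Theorem~\ref{t.all}.
Let $s(\Lambda,r)$ be the supremum of the rates at which the angel of reach $r$
wins on $\Lambda$.
Define
\[
  \gamma=\sup_{\Lambda,\,r}\ \frac{s(\Lambda,r)}{\delta\,(r+1/\delta)^{2}} .
\]
Since $s(\Z^{2},2)=2$, we have $\gamma\ge 2/9$.

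Let $\Lambda,\Lambda'$ be boards of densities $\delta,\delta'$.
Let $k>0$ be even, and let $r'\ge k(r+1/\delta)$.
The boxes
\[
  K(z)=kz+[0,k/\delta)\times[0,k),\qquad z\in\Lambda,
\]
are disjoint, and each contains $\delta'k^{2}/\delta$ squares of $\Lambda'$.
If $z$ and $z'$ are within distance $r$, then all points of $K(z)$ are within
distance $r'$ of all points of $K(z')$.
Give $z$ the average weight of the squares in $K(z)$.
If this is less than $1$, then $K(z)$ has a square that is not black.
So an angel of reach $r'$ on $\Lambda'$ can imitate an angel of reach $r$ on
$\Lambda$, and
\[
  s(\Lambda',r')\ge(\delta'k^{2}/\delta)\,s(\Lambda,r).
\]
Take $k$ as large as permitted, let $r'\to\infty$, and then take the supremum
over $\Lambda$ and $r$.
This gives
\[
  \liminf_{r'\to\infty}\frac{s(\Lambda',r')}{\delta'\,r'^{2}}\ge\gamma .
\]
The upper limit is at most $\gamma$ by the definition of $\gamma$.
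So the limit is $\gamma$ on both boards.
Finally, $\gamma\le 0.49$ by Lemma~\ref{l.devil}.
This completes the proof of Theorem~\ref{t.all}.

\section{Conclusions}

Both forms of G\'acs's theorem now have their optimal constants, and the angel
wins at the critical rate itself.
We have not determined the thresholds for reach $3$ or more, nor the constant
$\gamma$, and we have not tried to optimize the bounds $2/9$ and $0.49$.
It would be interesting to know the least reach at which the formula
$\delta r^{2}/2$ fails.

\end{document}
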